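\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tors}{\mathrm{tors}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Local volumes, local class groups, and inversion of stability}
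\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp inequality between the local volume of a klt singularity and its local class group, extending the Xu--Zhuang bound on torsion to classes of infinite order. It gives inversion of stability of $\Rr$-Cartierness with the optimal dependence on the local volume. We also show that the conjectured version for minimal log discrepancies is false in every dimension at least three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$.

The local volume $\nvol(X\ni x,B)$ of a klt singularity \cite{Li18} controls many of its other invariants. The basic example is the theorem of Xu and Zhuang \cite[Corollary 1.4]{XZ21}: in dimension $d$, the Cartier index of a $\Qq$-Cartier Weil divisor is at most $d^d/\nvol(X\ni x,B)$. Divisors that are not $\Qq$-Cartier are harder to control, and they are the main difficulty in the proof of the ACC for local volumes by Han, Liu, and Qi \cite{HLQ24}. These authors prove an \emph{inversion of stability}: if the local volume is bounded below, then $K_X+B$ stays $\Rr$-Cartier when the coefficients increase slightly to values in a fixed finite set \cite[Theorem 1.4]{HLQ24}.

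That result is a special case of a conjecture of Han \cite[Conjecture 6.6]{HL23}. We consider the conjecture in the following form, where the minimal log discrepancy (mld) takes the place of the local volume. Here $\|\cdot\|$ is the largest absolute value of a coefficient.

\begin{conj}[Inversion of stability]\label{conj}
Fix a positive integer $d$, a real number $\epsilon>0$, and a finite set $\Gamma_0\subset[0,1]$. Then there is $\tau>0$ with the following property. If
\begin{enumerate}
\item $(X\ni x,B')$ is a $d$-dimensional klt germ with $\mld(X\ni x,B')\ge\epsilon$, and
\item $B\ge B'$ has coefficients in $\Gamma_0$ and $\|B-B'\|<\tau$,
\end{enumerate}
then $K_X+B$ is $\Rr$-Cartier near $x$.
\end{conj}

This holds for $d\le2$, as klt surfaces are $\Qq$-factorial. The same replacement of local volumes by log discrepancies was recently announced for another result of \cite{HLQ24}, namely the Birkar--Shokurov conjecture on Cartier divisors \cite{OAI26}. For inversion of stability it is impossible, even for very mild singularities.

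\begin{thm}\label{thm:counter}
Conjecture \ref{conj} is false for every $d\ge3$. More precisely, let $b\in(0,1]$. There are $d$-dimensional Gorenstein toric germs $X_i\ni x_i$ and $\Rr$-divisors $B_i\ge B_i'$ such that $(X_i\ni x_i,B_i')$ is klt, $B_i$ has two components, both of coefficient $b$, $\|B_i-B_i'\|\to0$, and $K_{X_i}+B_i$ is not $\Rr$-Cartier near $x_i$. Moreover:
\begin{enumerate}
\item $(X_i,B_i')$ is $(1-b)$-lc, and $\mld(X_i\ni x_i,B_i')\ge1$ if $b\le\frac12$.
\item If $d\ge4$, then $x_i$ is an isolated terminal singularity and $\mld(X_i\ni x_i,B_i')>\lfloor\frac d2\rfloor-1$. If also $b\le\frac12$, then the pair $(X_i,B_i')$ is terminal.
\end{enumerate}
\end{thm}

So the local volume is the relevant invariant, and one should ask how it constrains the non-torsion part of the local class group $\Cl(X\ni x)$. Our main theorem gives a sharp answer.

\begin{thm}\label{thm:main}
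Let $(X\ni x,B)$ be a klt germ of dimension $d$, and $\Lambda\subset\Cl(X\ni x)$ a finitely generated subgroup of rank $k$. Let $G_1,\dots,G_k$ be effective $\Rr$-divisors with classes in $\Lambda\otimes\Rr$ such that $G_1+\dots+G_k\le B$. Then
$$|\Lambda_\tors|\cdot|{\det}_\Lambda(G_1,\dots,G_k)|\cdot\nvol(X\ni x,B)\le d^d,$$
where the determinant is taken in a basis of $\Lambda/\Lambda_\tors$. For every $d\ge3$, the constant $d^d$ is optimal already for $\Lambda\cong\Zz$.
\end{thm}

The case $k=0$ is due to Xu and Zhuang. Note that the constant does not depend on $k$, and that the coefficients of $B$ are arbitrary real numbers. The case $k=1$ determines how far inversion of stability holds.

\begin{thm}\label{thm:inversion}
Let $(X\ni x,B')$ be a klt germ of dimension $d$, $N$ a positive integer, and $B$ a $\Qq$-divisor such that $NB$ is integral. Suppose that
$$B'\le B\le(1+\tau)B'\quad\text{for some}\quad 0<\tau<\frac{\nvol(X\ni x,B')}{Nd^d}.$$
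Then $K_X+B$ is $\Qq$-Cartier near $x$. For every $d\ge4$, this fails if the bound on $\tau$ is multiplied by $13$.
\end{thm}

In particular, if $\nvol(X\ni x,B')\ge\epsilon$ and $B\ge B'$, it is enough that $\|B-B'\|<\epsilon/(2N^2d^d)$. The arguments of \cite{HLQ24} also cover irrational coefficients, but they give no explicit constant, and they use the boundedness theorem of \cite{XZ24}. We need no boundedness theorem.

To prove Theorem \ref{thm:main}, we replace the finite cover attached to a torsion class by the torus cover $W\to X$ attached to a free subgroup, that is, by a local Cox ring. The singularities of Cox rings are studied in \cite{GOST15,BM24}. The new ingredient is Proposition \ref{prop:torus}, an analog for $W\to X$ of the finite degree formula of \cite{XZ21}. The divisors $G_i$ become $\Rr$-Cartier on $W$, so they can be removed from the boundary. The resulting gain in log discrepancy pays exactly for the $k$ extra dimensions.

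\medskip
\noindent{\it Applications.} First, we bound the torsion that appears when boundary components are removed, and the divisibility of the canonical class.

\begin{cor}\label{cor:torsion}
Let $(X\ni x,B=\sum b_iB_i)$ be a klt germ of dimension $d$, where the $B_i$ are distinct prime divisors and $b_i>0$.
\begin{enumerate}
\item If $B_1,\dots,B_k$ are linearly independent in $\Cl(X\ni x)\otimes\Qq$, then
$$\bigl|\bigl(\Cl(X\ni x)/\langle B_1,\dots,B_k\rangle\bigr)_\tors\bigr|\le\frac{d^d}{b_1\cdots b_k\,\nvol(X\ni x,B)}.$$
\item If $K_X$ is not $\Qq$-Cartier near $x$ and $-K_X\sim_\Qq qD$ for a Weil divisor $D$, then $q\le d^d/\nvol(X\ni x,B)$.
\end{enumerate}
\end{cor}

Next, a Weil divisor that is not $\Qq$-Cartier fails to be so by a definite amount. We measure this by the defect ideals $\cO_X(mD)\cdot\cO_X(-mD)\subset\cO_X$ (cf.\ \cite{BdFF12}).

\begin{cor}\label{cor:defect}
Let $(X\ni x,B)$ be a klt germ of dimension $d$, and $D$ a Weil divisor that is not $\Qq$-Cartier near $x$. Then for every positive integer $m$,
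$$m\cdot\lct\bigl(X\ni x,B;\cO_X(mD)\cdot\cO_X(-mD)\bigr)\le\frac{(d+1)^{d+1}}{\nvol(X\ni x,B)}.$$
\end{cor}

Finally, we get a global volume bound in the spirit of \cite{Fuj18,Liu18} that involves the whole class group.

\begin{cor}\label{cor:fano}
Let $(V,\Delta)$ be a K-semistable log Fano pair of dimension $n$ with rational coefficients, and $\rho$ the rank of $\Cl(V)$. For effective $\Rr$-divisors with $G_1+\dots+G_{\rho-1}\le\Delta$,
$$|\Cl(V)_\tors|\cdot|{\det}_{\Cl(V)}(K_V+\Delta,G_1,\dots,G_{\rho-1})|\cdot(-K_V-\Delta)^n\le(n+1)^{n+1}.$$
\end{cor}

In Section \ref{sec:further} we show that Conjecture \ref{conj}, restricted to germs with a fixed mld, is equivalent to Shokurov's ACC conjecture for mlds of klt germs. We do not prove that conjecture.

\section{Preliminaries}

Our terminology is that of \cite{KM98,HLQ24}.

\begin{defn}
A \emph{germ} $(X\ni x,B)$ consists of a normal variety $X$, a closed point $x$, and an $\Rr$-divisor $B\ge0$ with $K_X+B$ $\Rr$-Cartier. We shrink $X$ around $x$ when convenient. We write $a(v,X,B)$ for the log discrepancy of a valuation $v$. Let $d=\dim X$. If $v$ is centered at $x$, we put
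$$\ell_v(\lambda):=\dim_{\mathbb C}\cO_{X,x}/\{f\mid v(f)\ge\lambda\},\qquad \vol(v):=\lim_{\lambda\to\infty}\frac{d!\,\ell_v(\lambda)}{\lambda^d}.$$
The \emph{local volume} of a klt germ is $\nvol(X\ni x,B):=\inf_va(v,X,B)^d\vol(v)$, where $v$ runs through the valuations centered at $x$ with finite log discrepancy.

We write $\Cl(X\ni x):=\Cl(\cO_{X,x})$. An $\Rr$-divisor $G$ has a class $[G]\in\Cl(X\ni x)\otimes\Rr$, which vanishes exactly when $G$ is $\Rr$-Cartier near $x$. The empty determinant is $1$.
\end{defn}

We use the following known facts.

\begin{thm}\label{thm:known}
Let $(X\ni x,B)$ be a klt germ of dimension $d$ with rational coefficients.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.6]{LX19}, \cite[Theorem 1]{BL21})} $\nvol(X\ni x,B)\le d^d$.
\item \textup{(\cite{Blu18,Xu20}, \cite[Theorem 1.1]{XZ21})} The local volume is computed by a quasi-monomial valuation, which is unique up to scaling. In particular, this valuation is invariant under any torus acting on $(X\ni x,B)$.
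\item \textup{(\cite[Theorem 1.3]{XZ21})} If $f\colon X'\to X$ is finite, Galois and \'etale in codimension one, with $X'$ normal and $f^{-1}(x)=\{x'\}$, then $\nvol(X'\ni x',f^*B)=\deg f\cdot\nvol(X\ni x,B)$.
\item \textup{(\cite{Li17,LL19,LX20})} If $(X\ni x,B)$ is the cone over a K-semistable log Fano pair $(V,\Delta)$ with respect to a Cartier divisor $-r(K_V+\Delta)$, then $\nvol(X\ni x,B)=\frac1r(-K_V-\Delta)^{d-1}$.
\end{enumerate}
\end{thm}

\begin{lem}[{cf.\ \cite[Lemma 2.11]{Zhu24}}]\label{lem:convex}
Let $(X\ni x,B)$ be a klt germ of dimension $d$, $(X\ni x,C)$ an lc germ, and $\eta\in(0,1)$. Then $(X\ni x,(1-\eta)B+\eta C)$ is klt, and its local volume is at least $(1-\eta)^d\,\nvol(X\ni x,B)$.
\end{lem}

\begin{proof}
Log discrepancies are affine in the boundary, so $a(v,X,(1-\eta)B+\eta C)\ge(1-\eta)a(v,X,B)$ for all $v$.
\end{proof}

\section{Local volumes of torus covers}

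In this section $(X\ni x,B)$ is a germ of dimension $d$ with rational coefficients, $X$ is affine, and $(X,B)$ is klt. We fix Weil divisors $D_1,\dots,D_k$ whose classes form a basis of a free subgroup $\Lambda\subset\Cl(X\ni x)$.

\subsection{The torus cover}
For $m\in\Zz^k$ put $D(m):=\sum m_jD_j$ and
$$A_m:=H^0(X,\cO_X(D(m)))\chi^m\subset\mathbb C(X)[\chi_1^{\pm1},\dots,\chi_k^{\pm1}],\qquad A:=\bigoplus_{m\in\Zz^k}A_m.$$
Each $A_m$ is nonzero. The ring $A$ is normal, and it is finitely generated by \cite[Corollary 1.1.9]{BCHM10}, applied on a small $\Qq$-factorialization of $X$. Let $W:=\Spec A$, with its action of $T:=\mathbb G_m^k$ and the projection $\pi\colon W\to X$.

Let $W^\circ$ be the preimage of the smooth locus of $X$. It is a $T$-torsor over that locus, and $H^0(W^\circ,\cO_W)=A$. As $W$ is normal and affine, $W\setminus W^\circ$ has codimension at least two. So any $\Qq$-divisor $G$ on $X$ has a pullback $G_W$, defined over $W^\circ$, and
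\begin{equation}\label{eq:div}
\dv_W(f\chi^m)=(\dv f+D(m))_W .
\end{equation}
For $m\ne0$ the divisor $D(m)$ is not Cartier at $x$, so $A_mA_{-m}\subset\mathfrak m_x$. Hence $\mathfrak m_x\oplus\bigoplus_{m\ne0}A_m$ is a maximal ideal of $A$. It defines a $T$-fixed point $o\in W$ over $x$.

A $T$-invariant valuation $w$ of $\mathbb C(W)$ has the form
\begin{equation}\label{eq:gauss}
w\Bigl(\sum f_m\chi^m\Bigr)=\min_m\bigl(v(f_m)+\langle\xi,m\rangle\bigr),\qquad v:=w|_{\mathbb C(X)},\quad\xi\in\Rr^k.
\end{equation}
If $w$ is quasi-monomial, then $v$ is quasi-monomial or trivial, by Abhyankar's inequality. The next lemma is known (cf.\ \cite{GOST15,BM24}); we include a proof since we need the formula.

\begin{lem}\label{lem:klt}
The pair $(W,B_W)$ is klt. If $w$ is a nontrivial $T$-invariant quasi-monomial valuation with a center on $W$, then $v=w|_{\mathbb C(X)}$ is nontrivial and $a(w,W,B_W)=a(v,X,B)$.
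\end{lem}

\begin{proof}
Let $K_X=\dv\omega$ for a rational $d$-form $\omega$, and let $K_W$ be the divisor of $\omega_W:=\omega\wedge\bigwedge_jd\log\chi_j$. Locally on the smooth locus of $X$, the torsor $W^\circ$ has fiber coordinates $h_j\chi_j$ with $h_j\in\mathbb C(X)$. Replacing $\chi_j$ by $h_j\chi_j$ does not change $\omega_W$. Thus $K_W+B_W=\pi^*(K_X+B)$ on $W^\circ$, hence on $W$.

If $v$ were trivial, then $w\ge0$ on $A_m$ would give $\langle\xi,m\rangle\ge0$ for all $m\in\Zz^k$. Then $\xi=0$ and $w$ would be trivial. So $v$ is nontrivial. Choose a smooth model of $X$ and local coordinates $y_1,\dots,y_d$ in which $v$ is monomial with non-negative weights, and write $\omega=g\bigwedge_id\log y_i$. After a monomial change of the $\chi_j$ we have $\xi\ge0$, and by \eqref{eq:gauss}, $w$ is monomial in $y_1,\dots,y_d,\chi_1,\dots,\chi_k$. As $\omega_W=g\bigwedge_id\log y_i\wedge\bigwedge_jd\log\chi_j$, both log discrepancies equal $v(g)-v(K_X+B)$.

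On a $T$-equivariant log resolution of $(W,B_W)$, the exceptional divisors and the boundary components are $T$-invariant. So their log discrepancies are positive, and $(W,B_W)$ is klt.
\end{proof}

\subsection{The degree inequality}

\begin{prop}\label{prop:torus}
Let $G_1,\dots,G_k$ be effective $\Qq$-divisors whose classes form a basis of $\Lambda\otimes\Qq$, and suppose that $C:=B-\sum G_i\ge0$. Then $(W\ni o,C_W)$ is a klt germ, and
$$\frac{\nvol(W\ni o,C_W)}{(d+k)^{d+k}}\ge|{\det}_\Lambda(G_1,\dots,G_k)|\cdot\frac{\nvol(X\ni x,B)}{d^d}.$$
\end{prop}

\begin{proof}
Put $\delta:=|\det_\Lambda(G_1,\dots,G_k)|$. After shrinking $X$, there are a positive integer $r$, vectors $g_i\in\Zz^k$, and $f_i\in\mathbb C(X)$ with $rG_i=\dv f_i+D(g_i)$. Let $s_i:=f_i\chi^{g_i}\in A_{g_i}$. By \eqref{eq:div}, $\dv_W(s_i)=r(G_i)_W$. So $K_W+C_W$ is $\Qq$-Cartier, and $(W,C_W)$ is klt by Lemma \ref{lem:klt}.

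By Theorem \ref{thm:known}(2), $\nvol(W\ni o,C_W)$ is computed by a $T$-invariant quasi-monomial valuation $w$. Its restriction $v$ to $\mathbb C(X)$ is centered at $x$. Put $a:=a(v,X,B)$ and $c_i:=w(s_i)/r$. Since $g_i\ne0$, the function $s_i$ vanishes at $o$, so $c_i>0$. By Lemma \ref{lem:klt}, $a(w,W,C_W)=a+c_1+\dots+c_k$. Write $a$ as a sum of $d$ copies of $a/d$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
a(w,W,C_W)^{d+k}\ge\frac{(d+k)^{d+k}}{d^d}\,a^dc_1\cdots c_k .
\end{equation}
We claim that
\begin{equation}\label{eq:vol}
\vol(w)\ge\frac{\delta\vol(v)}{c_1\cdots c_k}.
\end{equation}
The proposition follows by multiplying \eqref{eq:amgm} and \eqref{eq:vol}, since $a^d\vol(v)\ge\nvol(X\ni x,B)$.

The vectors $g_i$ span a sublattice of $\Zz^k$ of index $r^k\delta$. Choose a set $M$ of coset representatives, a nonzero element $u_\mu\in A_\mu$ for each $\mu\in M$, and let $\kappa:=\max_\mu w(u_\mu)$. For $\mu\in M$ and $l\in\Zz_{\ge0}^k$, the weights $m=\mu+\sum l_ig_i$ are pairwise distinct. Multiplication by $u_\mu s_1^{l_1}\cdots s_k^{l_k}$ induces an injection
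$$A_0\big/\bigl\{f\bigm|v(f)\ge\lambda-w(u_\mu)-r{\textstyle\sum}l_ic_i\bigr\}\hookrightarrow A_m\big/\{h\mid w(h)\ge\lambda\}.$$
By \eqref{eq:gauss}, the valuation ideals of $w$ in $A$ are homogeneous. Hence
$$\ell_w(\lambda+\kappa)\ge r^k\delta\sum_{l\in\Zz^k_{\ge0}}\ell_v\Bigl(\lambda-r\sum l_ic_i\Bigr).$$
Fix $0<\alpha<\vol(v)$. There is a constant $\beta$ with $\ell_v(y)\ge\alpha y^d/d!-\beta$ for all $y\ge0$. Only $O(\lambda^k)$ terms of the sum have a positive argument. Writing $y_+:=\max\{y,0\}$, monotonicity gives
$$\sum_{l\in\Zz^k_{\ge0}}\Bigl(\lambda-r\sum l_ic_i\Bigr)_+^d\ge\int_{\Rr^k_{\ge0}}\Bigl(\lambda-r\sum t_ic_i\Bigr)_+^d\,dt=\frac{d!}{(d+k)!}\cdot\frac{\lambda^{d+k}}{r^kc_1\cdots c_k}.$$
Therefore
$$\ell_w(\lambda+\kappa)\ge\frac{\delta\alpha}{c_1\cdots c_k}\cdot\frac{\lambda^{d+k}}{(d+k)!}-O(\lambda^k).$$
Letting $\lambda\to\infty$ and then $\alpha\to\vol(v)$ proves \eqref{eq:vol}.
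\end{proof}

\section{Toric germs with class group of rank one}

We refer to \cite{CLS11} for the standard facts used in this section. Let $c=(c_0,\dots,c_d)$ be a vector of nonzero integers. Assume that at least two entries are positive, at least two are negative, and any $d$ entries have greatest common divisor $1$. Let $N_c:=\Zz^{d+1}/\Zz c$, and let $e_0,\dots,e_d\in N_c$ be the images of the standard basis. They are the primitive generators of the rays of a strictly convex cone $\sigma$. Let $X_c$ be the associated affine toric variety, $x$ its fixed point, and $D_j$ the divisor of $e_j$. We have:
\begin{itemize}
\item $\Cl(X_c\ni x)=\Zz$, with $[D_j]=c_j$. In particular, $X_c$ is Gorenstein if $\sum c_j=0$.
\item The facets of $\sigma$ are obtained by omitting two rays $e_i,e_j$ with $c_i>0>c_j$. Such a facet is smooth if $\gcd(c_i,c_j)=1$.
\item For $B=\sum b_jD_j$ with $b_j\in[0,1)$, the divisor $K_{X_c}+B$ is $\Rr$-Cartier if and only if $\sum(1-b_j)c_j=0$. In this case $(X_c,B)$ is klt, and the toric valuation $u=\sum y_je_j\in\sigma$ has log discrepancy $a_B(u):=\sum(1-b_j)y_j$. This formula defines a linear function on $N_c\otimes\Rr$.
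\item $\mld(X_c\ni x,B)$ is the minimum of $a_B$ on the interior lattice points of $\sigma$. Each such point has a lift $y=z+\theta c$ with $z\in\Zz^{d+1}$ and all $y_j>0$. Positivity is an open condition on $\theta$, so we may take $0<\theta<1$.
\end{itemize}

\begin{lem}\label{lem:toric}
Let $B$ be as above, with rational coefficients and $K_{X_c}+B$ $\Qq$-Cartier. Let $f_1,\dots,f_d$ be a basis of $N_c\otimes\Rr$ such that $\sigma\subset\sum\Rr_{\ge0}f_i$ and all $a_B(f_i)>0$. Then
$$\nvol(X_c\ni x,B)\ge\frac{d^d\,a_B(f_1)\cdots a_B(f_d)}{|\det_{N_c}(f_1,\dots,f_d)|}.$$
\end{lem}

\begin{proof}
By Theorem \ref{thm:known}(2), the local volume is computed by a toric valuation $u=\sum y_if_i$ in the interior of $\sigma$, so all $y_i>0$. Its volume is $d!$ times the lattice volume of $\sigma^\vee\cap\{u\le1\}$. As $\sigma^\vee$ contains the basis dual to the $f_i$, we get $\vol(u)\ge(|\det_{N_c}(f_1,\dots,f_d)|\prod y_i)^{-1}$. Finally, $a_B(u)^d\ge d^d\prod y_ia_B(f_i)$.
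\end{proof}

\begin{defn}\label{def:example}
Let $d\ge3$, $b\in(0,1]$, and let $m\ge3$ be odd. If $d\ge4$, put $q:=\lfloor d/2\rfloor$, $p:=d+1-q$, $s:=p-q\in\{1,2\}$, and
$$c:=\bigl(m,\,-(m+s),\,\underbrace{1,\dots,1}_{p-1},\,\underbrace{-1,\dots,-1}_{q-1}\bigr).$$
If $d=3$, put $s:=1$ and $c:=(m,\,-(m+1),\,-m,\,m+1)$. In both cases let
$$X_m:=X_c,\qquad B_m:=b(D_0+D_1),\qquad B_m':=\frac{b}{m+s+1}\bigl((m+s)D_0+mD_1\bigr).$$
\end{defn}

For $d=3$, $X_m$ is the hypersurface $t_1t_2=t_3^{m+1}t_4^m$, and $B'_m=\frac{b}{m+2}\dv(t_1)$.

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We use Definition \ref{def:example} and let $m\to\infty$. Since $\sum c_j=0$, $X_m$ is Gorenstein, hence canonical. We have $[B'_m]=0$, while $[B_m]=-bs\ne0$. So $K_{X_m}+B_m'$ is $\Rr$-Cartier and $K_{X_m}+B_m$ is not. The coefficients of $B_m'$ are less than $b$. Thus $(X_m,B_m')$ is klt and $B'_m\le B_m$, and $\|B_m-B_m'\|=\frac{b(s+1)}{m+s+1}\to0$.

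As $(X_m,\sum D_j)$ is lc and $B_m'\le b\sum D_j$, every prime divisor $E$ over $X_m$ satisfies
\begin{equation}\label{eq:elc}
a(E,X_m,B_m')\ge(1-b)\,a(E,X_m,0)\ge1-b .
\end{equation}

Let $u$ be an interior lattice point of $\sigma$, with a positive lift $y=z+\theta c$, where $0<\theta<1$.

If $d=3$, then $y_0+y_2$ and $y_1+y_3$ are positive integers, so $\sum y_j\ge2$. By \eqref{eq:elc}, $\mld(X_m\ni x,B_m')\ge2(1-b)$. This proves (1) for $d=3$.

Let $d\ge4$. If $c_j=1$ then $y_j\ge\theta$, and if $c_j=-1$ then $y_j\ge1-\theta$. These $D_j$ do not appear in $B_m'$, so
$$a_{B_m'}(u)\ge(p-1)\theta+(q-1)(1-\theta)=q-1+s\theta>q-1.$$
Hence $\mld(X_m\ni x,0)\ge\mld(X_m\ni x,B_m')>q-1\ge1$. Since $m$ is odd, $\gcd(m,m+s)=1$, and all facets of $\sigma$ are smooth. So $x$ is an isolated terminal singularity. Away from $x$, the divisor $D_0+D_1$ has simple normal crossings. If $b\le\frac12$, the two coefficients of $B'_m$ have sum less than $1$, so $(X_m,B_m')$ is terminal there as well. This proves (1) and (2) for $d\ge4$.
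\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that the determinant is nonzero.

\emph{Step 1: $\Lambda$ is free and all coefficients are rational.} By Theorem \ref{thm:known}(1), the left side of the inequality in Proposition \ref{prop:torus} is at most $1$. This is the required bound.

\emph{Step 2: all coefficients are rational.} Write $\Lambda=\Lambda_\tors\oplus\Lambda'$ and $\Lambda_\tors=\bigoplus_j\langle[P_j]\rangle$, where $P_j$ is a Weil divisor of order $r_j$. Trivializations of the $r_jP_j$ near $x$ define the usual abelian cover
$$f\colon X':=\Spec_X\bigoplus_{0\le l_j<r_j}\cO_X\Bigl(\sum l_jP_j\Bigr)\longrightarrow X.$$
Here $X'$ is normal, and $f$ is \'etale in codimension one, of degree $|\Lambda_\tors|$. There is a single point $x'$ over $x$, because only the trivial summand is invertible at $x$. Since $f_*f^*$ is multiplication by $\deg f$, the map $f^*$ is injective on $\Lambda'$. Thus $f^*\Lambda'$ is free of rank $k$, and
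$$|{\det}_{f^*\Lambda'}(f^*G_1,\dots,f^*G_k)|=|{\det}_\Lambda(G_1,\dots,G_k)|.$$
Now apply Step 1 to $(X'\ni x',f^*B)$ and use Theorem \ref{thm:known}(3).

\emph{Step 3: real coefficients.} Consider all tuples $(\tilde B,\tilde G_1,\dots,\tilde G_k)$ of $\Rr$-divisors supported on $\Supp B$ such that
$$\tilde G_i\ge0,\qquad\sum\tilde G_i\le\tilde B,\qquad[K_X+\tilde B]=0,\qquad[\tilde G_i]\in\Lambda\otimes\Rr .$$
They form a rational polyhedron, so $(B,G_1,\dots,G_k)$ is a limit of rational tuples of this kind. Fix $\eta\in(0,1)$. If $\tilde B$ is close enough to $B$, then $C:=B+\frac1\eta(\tilde B-B)$ is effective and $(X\ni x,C)$ is klt. By Lemma \ref{lem:convex}, $\nvol(X\ni x,\tilde B)\ge(1-\eta)^d\,\nvol(X\ni x,B)$. Apply Step 2 to the rational tuples, pass to the limit, and let $\eta\to0$.

\emph{Step 4: optimality.} Let $d\ge3$, let $h$ be a large integer, and put $m:=h^2+1$. Take
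$$c:=(m,1,-h,\dots,-h),\qquad b:=1-\frac{(d-1)h-1}{m},\qquad G_1=B:=bD_0 .$$
Then $(X_c\ni x,B)$ is a klt germ, and $\det_\Lambda(G_1)=bm$ for $\Lambda=\Cl(X_c\ni x)$. Let $f_2:=e_2-\frac1he_1$, and $f_j:=e_j$ for the other $j\in\{1,\dots,d\}$. We have $me_0=h(f_2+\dots+f_d)$, so $\sigma\subset\sum\Rr_{\ge0}f_j$. Also $|\det_{N_c}(f_1,\dots,f_d)|=m$. By Lemma \ref{lem:toric},
$${\det}_\Lambda(G_1)\cdot\nvol(X_c\ni x,B)\ge b\Bigl(1-\frac1h\Bigr)d^d,$$
and the right side tends to $d^d$ as $h\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inversion}]
Suppose that the Weil divisor $D:=N(K_X+B)$ is not $\Qq$-Cartier near $x$. Then $\Lambda:=\Zz[D]$ is free of rank one. Let $G:=\frac1\tau(B-B')$, so that $0\le G\le B'$. As $[K_X+B']=0$, we have $[G]=\frac1{N\tau}[D]$. Theorem \ref{thm:main} gives $\nvol(X\ni x,B')\le N\tau d^d$, contrary to the assumption.

For the last statement, take Definition \ref{def:example} with $d\ge4$, $b=\frac12$, and $N=2$. Then $B_m\le(1+\tau_m)B_m'$ for $\tau_m:=\frac{s+1}m$. Let
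$$f_1:=e_0-\frac1m\sum_{c_j=-1}e_j,\qquad f_j:=e_j\quad(2\le j\le d).$$
Since $(m+s)e_1=mf_1+\sum_{c_j=1}f_j$, we have $\sigma\subset\sum\Rr_{\ge0}f_j$. Also $|\det_{N_c}(f_1,\dots,f_d)|=m+s$. For $m\gg0$, Lemma \ref{lem:toric} gives
$$\nvol(X_m\ni x,B_m')\ge\Bigl(\frac12-\frac{q-1}m\Bigr)\frac{d^d}{m+s}.$$
So $\limsup_{m}\tau_mNd^d/\nvol(X_m\ni x,B_m')\le4(s+1)\le12$, while $K_{X_m}+B_m$ is not $\Qq$-Cartier.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torsion}]
(1) Let $H$ be a finite subgroup of $\Cl(X\ni x)/\langle B_1,\dots,B_k\rangle$, and $\Lambda$ its preimage in $\Cl(X\ni x)$. Then $|H|=|\Lambda_\tors|\cdot|\det_\Lambda(B_1,\dots,B_k)|$. Theorem \ref{thm:main} with $G_i=b_iB_i$ gives the bound for $|H|$. A torsion abelian group is the directed union of its finite subgroups, so (1) follows.

(2) We have $[B]=-[K_X]=q[D]\ne0$. Apply Theorem \ref{thm:main} with $\Lambda=\Zz[D]$ and $G_1=B$.
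\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:defect}]
We may assume that $X$ is affine. Let $t>0$ be smaller than the lc threshold in the statement, and fix an integer $l>t$. For $1\le j\le l$, let $f_j^\pm$ be general linear combinations of generators of $\cO_X(\pm mD)$. Put
$$G_\pm:=\frac1l\sum_{j=1}^l(\dv f_j^\pm\pm mD)\ge0 .$$
Then $G_++G_-$ is $\Qq$-Cartier. By Bertini's theorem on a log resolution of $(X,B)$ and of both fractional ideals, $(X\ni x,B+t(G_++G_-))$ is klt. Let $B^+:=B+\frac t{d+1}(G_++G_-)$. By Lemma \ref{lem:convex},
$$\nvol(X\ni x,B^+)\ge\Bigl(\frac d{d+1}\Bigr)^d\nvol(X\ni x,B).$$
Apply Theorem \ref{thm:main} to $B^+$, with $\Lambda=\Zz[D]$ and $G_1=\frac t{d+1}G_+$. As $[G_1]=\frac{tm}{d+1}[D]$, we get $tm\cdot\nvol(X\ni x,B)\le(d+1)^{d+1}$. Now let $t$ tend to the threshold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fano}]
Choose $r>0$ such that $L:=-r(K_V+\Delta)$ is Cartier, and let $(X\ni x,B)$ be the corresponding cone. Then $\Lambda:=\Cl(X\ni x)=\Cl(V)/\Zz L$. Suppose that $L$ is $e$ times a primitive class modulo torsion. Then $|\Lambda_\tors|=e\,|\Cl(V)_\tors|$ and
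$$e\,|{\det}_\Lambda(G_1,\dots,G_{\rho-1})|=r\,|{\det}_{\Cl(V)}(K_V+\Delta,G_1,\dots,G_{\rho-1})|.$$
Apply Theorem \ref{thm:main} to the cones over the $G_i$, and use Theorem \ref{thm:known}(4).
\end{proof}

\section{Further discussions}\label{sec:further}

One may try to repair Conjecture \ref{conj} by fixing the mld instead of bounding it below. Our examples show that the repaired statement is exactly as strong as Shokurov's ACC conjecture. Consider the following assertions.
\begin{itemize}
\item[$(\mathrm I_d)$] For every $a>0$, Conjecture \ref{conj} holds in dimension $d$ for germs with $\mld(X\ni x,B')=a$.
\item[$(\mathrm A_d)$] For every DCC set $\Gamma\subset[0,1]$, the mlds of $d$-dimensional klt germs with coefficients in $\Gamma$ satisfy the ACC.
\end{itemize}

\begin{thm}
$(\mathrm A_d)$ implies $(\mathrm I_d)$, and $(\mathrm I_{d+4})$ implies $(\mathrm A_d)$.
\end{thm}

\begin{proof}
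Let $Y\to X$ be a small $\Qq$-factorialization and $(Y,B_Y)$ a klt pair. By \cite[Section 2]{Amb99}, the least log discrepancy of a divisor over $x$ equals $\mld(Y\ni y,B_Y)-e$ for a closed point $y$ and an integer $0\le e<d$. So $(\mathrm A_d)$ implies the ACC for these numbers, and it suffices to test $(\mathrm A_d)$ on $\Qq$-factorial germs.

The first implication follows the idea of \cite[Proposition 4.1]{HLQ24}. If $(\mathrm I_d)$ fails, there are klt germs $(X_i\ni x_i,B_i')$ of mld $a$, and $B_i\ge B_i'$ with coefficients in $\Gamma_0$, such that $B_i\ne B_i'$ near $x_i$ and $\|B_i-B_i'\|\to0$. By \cite{BCHM10}, there is a small $\Qq$-factorialization $Y_i\to X_i$ on which the strict transform $\Theta_i$ of $B_i-B_i'$ is anti-nef over $X_i$. Then $\Supp\Theta_i$ contains the fiber over $x_i$ \cite[Lemma 3.39]{KM98}. So for small $t_i\in(0,1)$, the pair $(Y_i,B'_{Y_i}+t_i\Theta_i)$ is klt, and its least log discrepancy over $x_i$ lies in $(a-\frac1i,a)$. The coefficients of these pairs accumulate only at $\Gamma_0$, and only from below, so they form a DCC set. This contradicts $(\mathrm A_d)$.

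Now suppose that $(\mathrm A_d)$ fails. Take $\Qq$-factorial klt germs $(Z_i\ni z_i,C_i')$ with DCC coefficients and strictly increasing mlds $a_i$. By \cite[Corollary 1.4]{Lan26} we have $a_i\le d$, so the $a_i$ have a finite limit $a$. The number of components of $C_i'$ through $z_i$ is bounded \cite[Theorem 18.22]{Kol92}. After passing to a subsequence, there are thus $C_i\ge C_i'$ with coefficients in a fixed finite set and $\|C_i-C_i'\|\to0$.

Take Definition \ref{def:example} in dimension three with $b=\frac12$. The numbers $\mu_m:=\mld(X_m\ni x,B_m')$ are bounded; let $\mu$ be a subsequential limit. Choose $m_i\to\infty$ with $|\mu-\mu_{m_i}|<a-a_i$. Then $\eta_i:=a-a_i+\mu-\mu_{m_i}$ is positive and tends to $0$. As mlds are additive under products, for $i\gg0$ the klt germ
$$(Z_i\ni z_i,C_i')\times(X_{m_i}\ni x,B'_{m_i})\times\bigl(\mathbb A^1\ni0,(\tfrac12-\eta_i)\{0\}\bigr)$$
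has dimension $d+4$ and mld $a+\mu+\frac12$. Raise its three boundaries to $C_i$, $B_{m_i}$, and $\frac12\{0\}$. The new coefficients lie in a finite set, and the change tends to $0$. The new log canonical divisor is not $\Rr$-Cartier, because of the second factor. So $(\mathrm I_{d+4})$ fails.
\end{proof}

\begin{rem}
For $\Qq$-factorial germs, Theorem \ref{thm:main} is just the bound of \cite{XZ21}. In particular, it does not address the conjectural lower bound for local volumes of exceptionally non-canonical singularities discussed in \cite{HLQ24}.
\end{rem}

\end{document}
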